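\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\p}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sym}{\operatorname{Sym}}

\title{The degree of Fano manifolds of Picard number one\\ and dimension at most thirteen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the anticanonical degree of a complex Fano $n$-fold of Picard number one
in terms of the Harder--Narasimhan filtration of its tangent bundle.
For $n\leq 13$ we deduce the conjectured inequality $(-K_X)^n\leq (n+1)^n$,
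with equality only for $\p^n$. No stability assumption is made.
\end{abstract}

\section{Introduction}

Let $X$ be a complex Fano manifold of dimension $n$ and Picard number one.
A long-standing conjecture predicts that the degree $(-K_X)^n$ is at most that of $\p^n$.
We settle it in dimension up to thirteen.

\begin{thm}\label{main}
If $n\leq 13$, then $(-K_X)^n\leq (n+1)^n$, and equality holds only if $X\cong\p^n$.
\end{thm}

This comes from an inequality that holds in every dimension.
Fix a covering family $H$ of rational curves of minimal degree on $X$.
Define the degree of a sheaf or a divisor by intersecting with a curve from $H$,
and set $d=\deg T_X$. Let
$$
0=F_0\subset F_1\subset\dots\subset F_l=T_X
$$
be the Harder--Narasimhan filtration. Write $r_i$, $d_i$ and $\mu_i=d_i/r_i$ for the rank,
degree and slope of $F_i/F_{i-1}$. For positive integers $m$ and $e$, set
\begin{equation}\label{M}
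M(m,e)=\min\Big\{\,m!\,,\ \frac{1}{(m+1)e^m}\sum_{j=0}^m(-1)^j\binom mj (m+1-je)_+^{m+1}\Big\}.
\end{equation}

\begin{thm}\label{general}
With this notation,
$\displaystyle (-K_X)^n\leq d^{\,n}\,M(r_l,d_l)\prod_{i<l}\mu_i^{-r_i}$.
\end{thm}

The degree was first bounded by Nadel \cite{nadel}, Campana \cite{campana}, and Koll\'ar,
Miyaoka and Mori \cite{kmm}, whose methods give $(n(n+1))^n$.
The sharp bound for threefolds follows from their classification, and Hwang proved it for
fourfolds in \cite{hwang03}. It fails for higher Picard number (see \cite[Chapter 5]{debarre}).
More is known under stability assumptions.
Ran and Clemens \cite{rc} used slopes of sheaves of differential operators to obtain $(2n)^n$
when $T_X$ is semistable. Fujita \cite{fujita} proved the sharp bound for K\"ahler--Einstein
manifolds, and Lyu and Zhang \cite{lz} recently proved it whenever $T_X$ is semistable.
Semistability is known for $n\leq 6$ (\cite{pw}, \cite{hwang98}), so their theorem settles the
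conjecture in that range. However, Kanemitsu \cite{kanemitsu} showed that $T_X$ can be unstable.
We do not prove any new case of semistability, but estimate the degree in the unstable case.
Our estimates do not suffice for $n\geq 14$, where the conjecture remains open.

The proof has three steps.
If $T_X$ is unstable, then the $F_i$ are foliations with algebraic leaves.
First we deform a curve from $H$ while keeping its image in the space of leaves fixed.
Intersecting two such families shows that $\mu_1\leq \frac12$, apart from a controlled exception.
Next we bound volumes of divisors on the space of leaves $B$ of $F_{l-1}$.
In characteristic $p$, the sections of a line bundle of degree less than $p$ generate a
trivial subsheaf of its Frobenius direct image, and this produces the constant $M(m,e)$.
Finally we transfer the bound from line bundles on $B$ to the direct images of $-kK_X$.

These steps occupy sections \ref{sec:curves}, \ref{sec:leaves} and \ref{sec:general}.
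In section~\ref{sec:proof} we combine them to prove Theorem~\ref{main}.

\medskip

\noindent {\it Notation. } We assume $n\geq 2$, and write $x_+=\max(x,0)$.
An open subset is \emph{big} if its complement has codimension at least $2$.
A \emph{foliation} is a saturated subsheaf of $T_X$ closed under the Lie bracket.
For a vector bundle $E$ on $\p^1$, $E^+$ is the sum of the summands of positive degree.
Since $X$ has Picard number one, our slope is proportional to the usual one.
We use freely the standard facts on semistability in characteristic zero
(tensor products, finite pullbacks, restriction to curves); see \cite{hl}.

\section{Minimal rational curves and foliations}\label{sec:curves}

By a \emph{general curve} we mean a general point $g$ of the component of $\Hom(\p^1,X)$
corresponding to $H$. For $x\in X$, let $H_x$ be the normalized space of curves from $H$ with a
marked point mapping to $x$. We begin with the known facts that we need.

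\begin{prop}\label{facts}
Let $g$ be a general curve and $x\in X$ a general point.
\begin{enumerate}
\item $g^*T_X\cong\cO(2)\oplus\cO(1)^{\oplus d-2}\oplus\cO^{\oplus n+1-d}$, and the image of
$g$ lies in any prescribed big open subset.
\item $H_x$ is projective. Its curves are free and immersed at the marked point, and the tangent
map $H_x\to\p(T_xX)$ is a finite morphism.
\item The fiber of $(g^*T_X)^+$ at $0$ lies in the span of the tangent directions to the curves
from $H$ through $g(0)$.
\item Every nonzero torsion free quotient of $T_X$ has positive degree.
\item For $0<i<l$, the sheaf $F_i$ is a foliation with algebraic leaves.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) see \cite[IV.2.9, II.3.7]{kollar}, and for (2) see \cite[II.3.11]{kollar} and
\cite[Theorems 3.3, 3.4]{kebekus}. The space in (3) is tangent to the cone of tangent directions
\cite[Proposition 2.3]{hwang01}. For (4), restrict to a very free rational curve along which
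the quotient is locally free.
By (4) all $\mu_i$ are positive. Hence $2\mu_i>\mu_{i+1}$, and the bracket
$\wedge^2F_i\to T_X/F_i$ vanishes. Moreover $F_i$ is ample on a general complete intersection
curve, so its leaves are algebraic by \cite{bm}.
\end{proof}

Let $F\neq T_X$ be a foliation, set $Q=T_X/F$, and let $g$ be a general curve.
The bundle $g^*Q$ is nef. We denote by $P_g\subset g^*T_X$ the preimage of $(g^*Q)^+$,
so that $g^*T_X/P_g$ is trivial.

\begin{lemma}\label{transverse}
The curve $g$ is not tangent to $F$. Every summand of $g^*F$ has degree at most $1$,
and $\deg Q\geq \rank (g^*Q)^++1\geq 2$.
\end{lemma}

\begin{proof}
If $g$ were tangent to $F$, the Bott connection would give $\deg Q=0$, against
Proposition~\ref{facts}(4). So $dg$ induces a nonzero map $\cO(2)\to g^*Q$, and $g^*Q$ has a
summand of degree at least $2$. Every map $\cO(2)\to g^*T_X$ is a multiple of $dg$, so $g^*F$ has
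no such summand.
\end{proof}

Now we deform $g$ along the leaves.

\begin{lemma}\label{family}
Assume that $F$ has algebraic leaves and that $a=\rank(g^*F)^+>0$. Set $x=g(0)$.
There are a projective variety $T$ of dimension $a$, a smooth point $o\in T$, and a morphism
$y:T\to X$ with $y(o)=x$, such that the following holds.
\begin{enumerate}
\item Near $o$, the map $y$ is an immersion into the leaf through $x$.
\item There is a section $w$ of $y^*T_X$ with $w(o)=g'(0)$ that has a zero on every complete
curve in $T$.
\item Every $\xi\in T_x^*X$ vanishing on the fiber of $P_g$ at $0$ is the value at $o$ of a
section of $y^*\Omega_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi:X\dashrightarrow B$ be a dominant rational map to a smooth projective variety that
defines $F$. Let $X^\circ$ be a big open set on which $\psi$ is a morphism and $F$ is a subbundle.
Set $\ell=\psi\circ g$ and $x_1=g(\infty)$. As $g$ is general, $x$ and $x_1$ are general points,
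$\psi(x)\neq\psi(x_1)$, and $\ell$ is immersed at $\infty$.

The map $h\mapsto(h(\infty),\psi\circ h)$ on $\Hom(\p^1,X^\circ)$ has a differential whose kernel
at $g$ is $H^0(g^*F(-\infty))$. This space has dimension $a$ by Lemma~\ref{transverse}.
By generic smoothness, $o=[g]$ has a smooth irreducible neighborhood $S$ of dimension $a$ in its
fiber. Since $\ell$ is nonconstant, $S\to H_{x_1}$ is quasi-finite.
Let $T\supset S$ be the normalization in $\C(S)$ of the closure of the image.
Let $U\to T$ be the induced $\p^1$-bundle, $\eta:U\to X$ the evaluation map, and $\sigma_\infty$
the marked section, which $\eta$ contracts to $x_1$. Over $S$ we have $U=S\times\p^1$.

The closure of $S\times\{0\}$ in $U$ is mapped into the closure of the leaf through $x$, which
does not contain $x_1$. So it lies in the affine bundle $U\setminus\sigma_\infty$.
It is therefore finite and birational over $T$, and hence it is a section $\sigma_0$ disjoint from
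$\sigma_\infty$. Set $y=\eta\circ\sigma_0$. Then (1) holds because $H^0(g^*F(-2))=0$.

Let $\Lambda=\sigma_\infty^*T_{U/T}$. By Proposition~\ref{facts}(2), $\Lambda^{-1}$ is ample.
The map $d\psi\circ d\eta:\Lambda\to T_{\psi(x_1)}B\otimes\cO_T$ takes values in the tangent line
to $\ell$, since this is so over $S$. It thus defines a section $\lambda$ of $\Lambda^{-1}$.
If $t$ is the coordinate on $\p^1$, we may normalize it so that $\lambda(\partial_{1/t})=1$
over $S$. The two sections being disjoint, we have $\sigma_0^*T_{U/T}\cong\Lambda^{-1}$, and over
$S$ this isomorphism sends $\partial_t$ to $\lambda$. Hence $w=d\eta(\lambda)$ satisfies (2).

Let $\xi$ be as in (3). Since $g^*T_X/P_g$ is trivial, $\xi$ extends to a section of $g^*Q^*$.
This section is the pullback under $d\psi$ of a rational section $\zeta$ of $\ell^*\Omega_B$,
regular at $0$ and $\infty$. Pulling back $\zeta$ along all curves in $S$ gives a rational section
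$\Xi$ of $\eta^*\Omega_X$, which is a constant covector at $x_1$ along $\sigma_\infty$.
We claim that $\Xi$ is regular.

Over $S$, poles can occur only along divisors $S\times\{t\}$. Each of these is mapped into a leaf
of $F|_{X^\circ}$. So the Bott connection extends our section of $g^*Q^*$ holomorphically to an
analytic neighborhood of $\{o\}\times\p^1$. Covectors pulled back from $B$ are flat for this
connection, so the extension is $\Xi$. Thus $\Xi$ is regular over $S$.
Suppose it has a pole over a prime divisor $\Delta\subset T\setminus S$. Clearing the pole, we get
a nonzero section of $\eta^*\Omega_X$ on a general fiber over $\Delta$ that vanishes at the marked
point. This is impossible, as the fiber is a free curve. Since $U$ is normal, the claim follows,
and $\sigma_0^*\Xi$ satisfies (3).
\end{proof}

The next result is a quantitative relative of the theorem that only $\p^n$ has an ample subsheaf
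in its tangent bundle (\cite{aw}; see also \cite{araujo}).

\begin{prop}\label{half}
Let $F\neq T_X$ be a foliation with algebraic leaves, and set $Q=T_X/F$.
Suppose that $2\deg F>\rank F$ and $\deg Q\leq\rank Q$. Then $\rank F\geq\deg F+2$ and
$\deg Q\geq 4$.
\end{prop}

\begin{proof}
Set $r=\rank F$. By Lemma~\ref{transverse} we have $a\geq\deg F$, so $2a>r$.
The same lemma gives $P_g\neq g^*T_X$.
Let $D\subset T_X$ be the saturated subsheaf whose general fiber is spanned by $F$ and the tangent
directions to the curves from $H$. We first show that
\begin{equation}\label{DP}
g^*D\subset P_g .
\end{equation}

Let $x$ be general, and let $g_1$, $g_2$ be general curves with $g_1(0)=g_2(0)=x$, taken from any
two components of $H_x$. Apply Lemma~\ref{family} to both.
Near $o_1$ and $o_2$, the varieties $T_1$ and $T_2$ map to the same smooth germ of dimension $r$.
Hence $T_1\times_XT_2$ has dimension at least $2a-r>0$ at $(o_1,o_2)$, and contains a complete
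irreducible curve $\gamma$ through this point. As $y_1$ is an immersion at $o_1$, the map
$\gamma\to T_2$ is nonconstant.
Let $\xi\in T_x^*X$ vanish on the fiber of $P_{g_1}$, and extend it over $T_1$.
Its pairing with $w_2$ is a regular function on $\gamma$ that has a zero.
So $\xi(g_2'(0))=0$, and \eqref{DP} follows.

The inclusion \eqref{DP} is strict, since otherwise $T_X/D$ would be a nonzero quotient of degree
zero. If $g^*F$ were nef, then $H^1(g^*F(-1))=0$, and $(g^*T_X)^+$ would surject onto $(g^*Q)^+$.
Proposition~\ref{facts}(3) would then give $P_g\subset g^*D$.
So $g^*F$ has a negative summand, and $\deg F\leq r-2$.

Now suppose that $\deg Q\leq 3$. Then $\rank P_g\leq r+2$ by Lemma~\ref{transverse}.
Since $F\neq D$, we get $\rank D=r+1$ and $\rank P_g=r+2$.
Set $x=g(0)$, so that $D_x=F_x\oplus\C g'(0)$.
Let $\theta$ be a local $1$-form near $x$ that vanishes on $D$, and vanishes on $P_g$ along the
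curve. Given $v\in D_x$, choose a deformation $g_s$ of $g$ whose velocity $u\in H^0(g^*T_X)$ has
$u(0)=v$. As $g^*T_X/P_g$ is trivial, $u$ is a section of $P_g$. All $g_s$ are tangent to $D$, so
$$
d\theta(g'(0),v)=\partial_t\,\theta(u)-\partial_s\,\theta(g_s')=0 .
$$
Since $F$ is integrable, this shows that the saturation $D'$ of $D+[D,D]$ satisfies
$g^*D'\subset P_g$. By Lemma~\ref{transverse}, $D$ is not a foliation. So $D'\neq D$ and
$g^*D'=P_g$. Then $T_X/D'$ has degree zero, a contradiction.
\end{proof}

\section{Volumes on the space of leaves}\label{sec:leaves}

From now on we set $F=F_{l-1}$, $Q=T_X/F$, $m=r_l$ and $e=d_l$. Thus $Q$ is semistable of slope
$e/m$. By a \emph{model} we mean a smooth projective variety $B$ of dimension $m$ with a dominant
rational map $\psi:X\dashrightarrow B$ whose general fiber is the closure of a leaf of $F$.
(If $l=1$, then $\psi$ is birational.) For a $\Q$-divisor $A$ on $B$ we set $\deg A=\deg\psi^*A$.
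This number is unchanged by pulling back to a higher model. It is nonnegative for effective
divisors and positive for big ones.

\begin{prop}\label{base}
Every big $\Q$-divisor $A$ on a model $B$ satisfies
$$\vol(A)\leq M(m,e)\,(\deg A)^m.$$
\end{prop}

\begin{proof}
We may assume that $A$ is integral. Set $N=\deg A$, and fix a rational number $b$ with
$m/e<b<(m+1)/e$. Let $X^\circ$ be a big open set on which $\psi$ is a morphism and $Q$ is locally
free. Let $\Gamma\subset X^\circ$ be a general complete intersection curve of large degree.
It is numerically $\nu$ times a curve from $H$, for some $\nu>0$.
The bundle $Q|_\Gamma$ is semistable and maps generically onto $\psi^*T_B|_\Gamma$.
So $\psi^*T_B|_\Gamma$ stays ample after a $\Q$-twist of degree $-\nu/b$.

Spread out these data, together with a general curve $g$ and the family of complete
intersections, over a finitely generated ring. Then pass to a general geometric fiber of large
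characteristic $p$, keeping the same notation. The map $\psi$ is still generically smooth,
$X^\circ$ is big, and $g$ is free. Since $b_2(X)=1$ is preserved, every nonzero effective divisor
on $X$ is ample. Ampleness being open, the twist of $\psi^*T_B|_\Gamma$ is ample for general
$\Gamma$. By \cite{barton} its tensor powers are ample too. Hence
\begin{equation}\label{tensor}
\text{every subsheaf of $(\psi^*\Omega_B|_\Gamma)^{\otimes j}$ has slope at most $-j\nu/b$.}
\end{equation}

Let $k$ be the largest integer with $kN<p$. Let $\varphi$ be the absolute Frobenius of $B$, and
set $\cE=\varphi_*\cO_B(kA)$ and $V=H^0(B,\cE)$. By semicontinuity, $\dim V$ is at least the value
of $h^0(kA)$ in characteristic zero. As $p/k\to N$, it suffices to bound
$\limsup_p m!\,p^{-m}\dim V$.

The bundle $\cE$ has rank $p^m$. By \cite[Theorem 3.7]{sun}, $\varphi^*\cE$ has a filtration with
graded pieces $\cO_B(kA)\otimes W_j$, where $W_j$ is a subbundle of $\Omega_B^{\otimes j}$.
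The rank $c_j$ of $W_j$ is the number of points of $\{0,\dots,p-1\}^m$ with coordinate sum $j$.

We claim that the evaluation map $V\otimes\cO_B\to\cE$ is injective.
Let $G$ be the image of its pullback to $X^\circ$. Replace $g$ by a general deformation, and set
$\ell=\psi\circ g$. The nef bundle $g^*T_X$ maps generically onto $\ell^*T_B$, so the latter is
nef. By the filtration above, all summands of $\ell^*\varphi^*\cE$ have degree at most $kN<p$.
These degrees are $p$ times those of the summands of $\ell^*\cE$. So $\ell^*\cE$ has no summand of
positive degree. The map $V\otimes\cO_{\p^1}\to\ell^*\cE$ therefore has constant rank and trivial
image. It follows that $G$ is a subbundle along $g$ and that $\deg G=0$.
An effective divisor of degree zero on $X$ is zero, so $h^0(\det G)=1$.
Hence the map to the Grassmannian defined by the quotient $V\otimes\cO\to G$ is constant.
The generic kernel of the evaluation map is thus a fixed subspace of $V$. Its elements vanish on a
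dense open subset of $B$, which proves the claim.

In particular $\dim V\leq p^m$, and this gives the bound $m!$.

For the second bound, pull back the evaluation map by $\varphi$ and restrict it to a general
$\Gamma$, where it is still injective. The trivial bundle of rank $\dim V$ on $\Gamma$ acquires a
filtration whose graded pieces have ranks $\rho_j\leq c_j$. Their degrees add up to zero, so
\eqref{tensor} gives $\sum_j\rho_j(kN-j/b)\geq0$. Hence $\sum_j\rho_j\,j/p\leq b\dim V$.
With $c=(m+1)/e$ we obtain
$$
(c-b)\dim V\leq\sum_j\rho_j\Big(c-\frac jp\Big)\leq\sum_jc_j\Big(c-\frac jp\Big)_+ .
$$
Let $p\to\infty$ and then $b\to m/e$. The result is
\begin{equation}\label{integral}
\frac{\vol(A)}{N^m}\leq m!\,e\int_{[0,1]^m}(c-s_1-\dots-s_m)_+\,ds .
\end{equation}
By inclusion and exclusion, the integral is
$\frac1{(m+1)!}\sum_j(-1)^j\binom mj(c-j)_+^{m+1}$.
So the right side of \eqref{integral} is the second term in \eqref{M}.
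\end{proof}

Integrating over the whole positive orthant in \eqref{integral} would give $c^m$. Therefore
\begin{equation}\label{strict}
M(m,e)\leq\Big(\frac{m+1}e\Big)^m,\quad\text{with strict inequality if $e\leq m$.}
\end{equation}

\section{Proof of Theorem~\ref{general}}\label{sec:general}

If $l=1$, the theorem is Proposition~\ref{base} with $B=X$. So assume $l\geq2$, and set $r=n-m$.
Lemma~\ref{transverse} gives $e\geq 2$ and $e/m<\mu_1\leq1$, so $m\geq3$.

We need two estimates for spaces of sections. The first is a form of the Le~Potier--Simpson
bound (see \cite[3.3]{hl}) whose error term does not depend on the rank.

\begin{lemma}\label{lps}
Let $A$ be an ample $\Q$-divisor on a model $B$. There is a constant $c_A$ such that every
torsion free $A$-semistable sheaf $G$ of slope $\lambda A^m\geq0$ satisfies
$$
h^0(G)\leq \rank G\cdot A^m\,(\lambda+c_A)^m/m! .
$$
\end{lemma}

\begin{proof}
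After rescaling, $A=\pi^*\cO(1)$ for a finite morphism $\pi:B\to\p^m$.
The sheaf $S=\pi_*G$ has rank $\rho=\rank G\cdot A^m$. Its maximal destabilizing subsheaf pulls
back to a semistable sheaf with a nonzero map to $G$, so $\mu_{\max}(S)\leq\lambda$.
On the big open set where $S$ is locally free, filter $H^0(S)\otimes\cO$ by order of vanishing.
The $j$th graded piece embeds in $S\otimes\sym^j\Omega_{\p^m}$. So it has rank
$\rho_j\leq\rho\binom{j+m-1}{m-1}$ and slope at most $\lambda-j\frac{m+1}m$.
The degrees add up to zero. Hence the mean of $j$ with weights $\rho_j$ is at most
$\frac m{m+1}\lambda$.
On the other hand, the monomials of degree at most $q=\lceil\lambda\rceil$ in $m$ variables have
mean degree $\frac m{m+1}q$. It follows that $\sum\rho_j\leq\rho\binom{q+m}m$.
\end{proof}

Set $L=-K_X$ and $V=H^0(X,kL)$.

\begin{lemma}\label{crude}
There is a constant $c$, independent of $k$, with the following property.
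If the $\C(B)$-span of a subspace $V'\subset V$, inside the rational sections of $kL$, has
dimension at most $s$, then $\dim V'\leq s(ck+1)^m$.
\end{lemma}

\begin{proof}
Take local coordinates $(z,v)$ at a general point of $X$, where $z=(z_1,\dots,z_m)$ comes from
$B$. Nonzero elements of $V$ vanish there to order at most $ck$, for some constant $c$.
Any $s+1$ elements of $V'$ satisfy a linear relation over $\C\{z\}$. Its terms of lowest degree
give a relation over $\C[z]$ among their initial forms. So the initial forms span a subspace of
$\C(z)[v]$ of dimension at most $s$. An element of this subspace is determined by the coefficients
of $s$ suitable monomials in $v$. For initial forms, these coefficients are polynomials in $z$ of
degree at most $ck$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
On a model $B$, let $E$ be the torsion free quotient of $V\otimes\cO_B$ whose general fiber is the
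restriction of $V$ to the corresponding leaf. Its rank $R$ is $O(k^r)$, and $V\subset H^0(E)$.

\medskip
\noindent{\bf Step 1 (subbundles of $E$). }
Let $w=(w_1,\dots,w_r)$ list the slopes $\mu_i$, $i<l$, each repeated $r_i$ times.
Consider the numbers $\beta_u=kd-\langle w,u\rangle$ for $u\in{\mathbb Z}_{\geq0}^r$, and let
$b(s)$ be the sum of the $s$ largest ones. The function $b$ is concave, and $b(s)\leq kds$.

Suppose that $E$ is locally free and that $E'\subset E$ is a subbundle of rank $s$.
On a big open subset of $X$, taking $j$-jets along the leaves maps $\psi^*E$ to the bundle
$J^j_F(kL)$ of such jets. This map is injective for $j\gg0$.
The bundle $J^j_F(kL)$ is filtered by the semistable sheaves
$\cO(kL)\otimes\bigotimes_{i<l}\sym^{j_i}(F_i/F_{i-1})^*$ with $\sum j_i\leq j$.
Their slopes, counted with multiplicity, are among the $\beta_u$. Hence
\begin{equation}\label{jets}
\deg(\det E')\leq b(s).
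\end{equation}

\medskip
\noindent{\bf Step 2 (choice of polarization). }
Let $M_0$ be the supremum of $\vol(A)/(\deg A)^m$ over all big $\Q$-divisors on all models.
By Proposition~\ref{base}, $0<M_0\leq M(m,e)$. Fix a small rational $t>0$.
By Fujita approximation \cite[11.4.4]{laz}, there is an ample $\Q$-divisor $A$ on some model $B$
with
$$
\deg A=1,\qquad M_0-t^2\leq A^m\leq M_0 .
$$
Below, $C$ denotes constants independent of $t$, $A$ and $k$.

Let $\lambda_1A^m\geq\dots\geq\lambda_RA^m$ be the Harder--Narasimhan slopes of $E$ with respect
to $A$, counted with multiplicity. They are nonnegative, because $E$ is globally generated.
We claim that
\begin{equation}\label{major}
\lambda_1+\dots+\lambda_s\leq b(s)+CtkR\qquad(0\leq s\leq R).
\end{equation}
We prove this by varying $A$, as in the orthogonality estimate of \cite{bdpp}.

Since $b$ is concave, we may assume that $s$ is the rank of a term $E'$ of the filtration.
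Pass to a higher model on which the quotients $E$ and $E/E'$ of $V\otimes\cO$ define morphisms to
Grassmannians. Let $kRN$ and $kRN'$ be the determinants of the two quotient bundles, and set
$D=N-N'$. The divisors $N$, $N'$ and the pullback of $A$ are nef.
By the projection formula and \eqref{jets},
$$
\delta:=\frac{A^{m-1}D}{A^m}=\frac{\lambda_1+\dots+\lambda_s}{kR}\geq0,\qquad
\deg D\leq\frac{b(s)}{kR},\qquad \deg N\leq d .
$$
From $(A+N)^m\leq M_0(1+d)^m$ we get $A^{m-1}N'\leq A^{m-1}N\leq C$.
The Khovanskii--Teissier inequality \cite[1.6.1]{laz} then gives $(A+N+N')^m\leq C$.
So $\delta$ and all intersection numbers of $A$, $N$, $N'$ are at most $C$.
Siu's inequality \cite[2.2.15, 2.2.33]{laz} now yields
$$
\vol(A+tD)\geq(A+tN)^m-mt\,(A+tN)^{m-1}N'\geq M_0(1+mt\delta-Ct^2).
$$
In particular $A+tD$ is big, and so its volume is at most $M_0(1+t\deg D)^m$.
Taking $m$th roots, we find $\delta\leq\deg D+Ct$. This proves \eqref{major}.

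\medskip
\noindent{\bf Step 3 (counting sections). }
Let $E'\subset E$ be the term of the filtration formed by the slopes with $\lambda_j>2kd$, and let
$s$ be its rank. By \eqref{major}, $s\leq CtR$.
Apply Lemma~\ref{crude} to $V\cap H^0(E')$, and Lemma~\ref{lps} to the remaining graded pieces.
We get
\begin{equation}\label{count}
\dim V\leq Ctk^n+\frac{M_0}{m!}\sum_{j>s}(\lambda_j+c_A)^m .
\end{equation}
For every $\tau\geq0$, \eqref{major} implies
$\sum_j(\lambda_j-\tau)_+\leq\sum_u(\beta_u-\tau)_++CtkR$.
Multiply by $m(m-1)\tau^{m-2}$ and integrate over $[0,2kd]$. This gives
$$
\sum_{j>s}\lambda_j^m\leq\sum_u(\beta_u)_+^m+Ctk^n
=\frac{m!\,(kd)^n}{n!\,w_1\cdots w_r}+o(k^n)+Ctk^n .
$$
For fixed $t$, the constant $c_A$ contributes only $O(k^{n-1})$ to \eqref{count}.
Letting $k\to\infty$ and then $t\to0$, we conclude that $L^n\leq M_0\,d^n/(w_1\cdots w_r)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

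Assume $n\leq13$. By Theorem~\ref{general}, the ratio $(-K_X)^n/(n+1)^n$ is at most
$$
\Phi=\frac{d^n\,M(m,e)}{(n+1)^n}\prod_{i<l}\mu_i^{-r_i}.
$$
If $l=1$, then \eqref{strict} gives $\Phi\leq1$, which recovers the bound of \cite{lz}.
Equality forces $d=n+1$, and then $X\cong\p^n$ by \cite[Corollary 0.4]{cmsb}.

It remains to show that $\Phi<1$ when $l\geq2$. Recall that $e\geq2$ and $\mu_1\leq 1$ by
Lemma~\ref{transverse}. We distinguish three cases.
The values of $\vartheta$, $\kappa$, $M$ and $\Phi$ in the tables are upper bounds.

\medskip
\noindent{\bf Case 1 ($\mu_1\leq\frac12$ and $m\leq9$). }
Here $m>2e$. Set $\vartheta=M(m,e)\big(\frac e{m+1}\big)^m$. Then
$$
\Phi=\vartheta\cdot\frac{(1+1/m)^m}{(1+1/n)^n}\cdot\prod_{i\leq l}\Big(\frac{d/n}{\mu_i}\Big)^{r_i}.
$$
The middle factor is less than $1$. The last one is the $n$th power of the ratio of the arithmetic
and geometric means of the $\mu_i$, with weights $r_i/n$.
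By Hoeffding's lemma, a random variable $Z$ with values in an interval of length $h$ satisfies
$\log{\mathbb E}\exp Z-{\mathbb E}Z\leq h^2/8$.
Apply this to $\log\mu_i\in[\log\frac em,\log\frac12]$. We obtain $\Phi\leq\vartheta\kappa$, where
$\kappa=\exp\big(\frac{13}8\log^2\frac m{2e}\big)$. There are nine possible pairs $(m,e)$.
$$
\begin{array}{c|ccccccccc}
m&5&6&7&8&9&7&8&9&9\\
e&2&2&2&2&2&3&3&3&4\\ \hline
\vartheta&.494&.392&.308&.240&.186&.838&.794&.750&.946\\
\kappa&1.085&1.307&1.664&2.184&2.912&1.040&1.144&1.307&1.023
\end{array}
$$
In each column $\vartheta\kappa<1$.

\medskip
\noindent{\bf Case 2 ($\mu_1\leq\frac12$ and $m\geq10$). }
Every $r_i$ is at least $2d_i$, and $n-m\leq3$. So $l=2$, $d_1=1$, $r_1\in\{2,3\}$ and
$2\leq e<m/r_1$. Since $n=m+r_1$ and $d=e+1$, we can evaluate $\Phi$ directly.
$$
\begin{array}{ccc|r|c}
r_1&m&e&M(m,e)&\Phi\\ \hline
2&10&2&10!&.332\\
2&10&3&310389&.895\\
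2&10&4&23023&.966\\
3&10&2&10!&.197\\
3&10&3&310389&.709\\
2&11&2&11!&.321\\
2&11&3&2789120&.944\\
2&11&4&162147&.998\\
2&11&5&14957&.985
\end{array}
$$

\medskip
\noindent{\bf Case 3 ($\mu_1>\frac12$). }
Let $m'$ and $e'$ be the rank and degree of $T_X/F_1$, so that $e'/m'<\mu_1\leq 1$.
Proposition~\ref{half} applies to $F_1$, and gives $d_1+2\leq r_1<2d_1$ and $e'\geq4$.
Together with $r_1+m'\leq13$, this leaves four possibilities.
$$
\begin{array}{cccc|r|c}
r_1&d_1&m'&e'&M(m',e')&\Phi\\ \hline
5&3&7&4&124.5&.952\\
5&3&8&4&630.4&.990\\
6&4&7&4&124.5&.983\\
7&5&6&4&28.27&.955
\end{array}
$$
In each of them $l=2$. Indeed, otherwise $d_2\leq e'-e\leq2$ and $e'/m'<\mu_2<\mu_1$, but no
fraction with numerator $1$ or $2$ lies in any of these four intervals.
So $(m,e)=(m',e')$, and $\Phi$ is bounded by the last column.

\medskip
Thus $\Phi<1$ whenever $T_X$ is unstable, and the proof is complete. \qed

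\end{document}
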